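\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1.} #2}

\title[Nikolskii inequalities and multipliers]{Nikolskii inequalities with prescribed spectrum and $L^p$--$L^q$ multipliers on compact homogeneous manifolds}
\author{Claude}
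\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15, 41A17; Secondary 43A85, 58J40}
\keywords{Nikolskii's inequality, radial multipliers, spectral multipliers, wave packets, $\Lambda(p)$ sets}

\begin{document}

\begin{abstract}
We characterise the radial Fourier multipliers from $L^p(\R^n)$ to $L^q(\R^n)$ for all $n\ge2$ and all $1<p\le2\le q<\infty$. The norm of each dyadic piece is comparable, with no loss, to the norm of an explicit weighted convolution operator on the real line. The same formula holds on every compact manifold for functions of $\sqrt{-\Delta}$ that are band-limited at unit scale. As a consequence we find the order of the best $L^2$--$L^q$ Nikolskii constant for an arbitrary set of degrees on spheres and projective spaces, and for an arbitrary union of spectral bands on any compact homogeneous manifold.
\end{abstract}

\maketitle

\section{Introduction}

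This paper concerns the constant in Nikolskii's inequality when the spectrum of the polynomial is prescribed, and more generally the norm from $L^p$ to $L^q$ of a function of the Laplacian, for $p\le 2\le q$. We show that both problems reduce to one dimension. Throughout, $n\ge2$ is the dimension of the underlying space, and
$$
d=n-1,\qquad \theta_p=\Big|\frac1p-\frac12\Big|.
$$

Nursultanov, Ruzhansky and Tikhonov \cite{NRT} proved Nikolskii's inequality on compact homogeneous spaces with a constant given by the Weyl counting function. For a trigonometric polynomial $T$ on a compact Lie group they took the actual spectrum into account, obtaining in particular
$$
\|T\|_{q}\le\Big(\sum_{\wh T(\xi)\ne0}d_\xi^2\Big)^{\theta_q}\|T\|_2,\qquad 2<q\le\infty .
$$
This is sharp for $q=\infty$. For finite $q$, counting dimensions does not give the right answer. For spherical harmonics of degree $N$ on $\mathbb S^n$ the best constant is of order $N^{d\theta_q/2}+N^{n\theta_q-1/2}$, by a theorem of Sogge, who extended this bound to spectral bands of unit length on all compact manifolds \cite{So88}. Lacunary spherical polynomials were studied in \cite{DGT}. For a general set $S$ of degrees, adding up Sogge's bounds is sharp when $q\ge 2(n+1)/(n-1)$. Below this exponent the constant depends on the arithmetic of $S$, as it does on the circle.

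We prove that for every $S\subset\N\cap[N,2N]$ and $2<q\le\infty$, the best constant in $\|T\|_q\le C\|T\|_2$ for polynomials on $\mathbb S^n$ with degrees in $S$ is comparable to
\begin{equation}\label{EQ:A}
\mathcal A_q(S)=\sup_{1/N\le\rho\le1}\Big(\frac N\rho\Big)^{d\theta_q/2}\Lambda_q(S,\rho),
\end{equation}
where
$$
\Lambda_q(S,\rho)=\sup_{\sum|c_j|^2=1}\Big\|\sum_{j\in S}c_je^{ijt}\Big\|_{L^q(0,\rho)} .
$$
The same holds on projective spaces, and on any compact manifold if degrees are replaced by spectral bands.

This is a special case of a multiplier theorem. In the range $p\le2\le q$ there is H\"ormander's sufficient condition \cite{Ho}, extended to compact homogeneous manifolds in \cite{ANR}. It involves only the size of the multiplier and is far from necessary. For radial multipliers, necessary and sufficient conditions were found by Garrig\'os and Seeger \cite{GS} on radial functions, and by Heo, Nazarov and Seeger \cite{HNS} on all of $L^p(\R^n)$ for $n\ge4$ and $1<p<2(n-1)/(n+1)$. These results concern $q\le2$. For $q=2$ and $p\le2(n+1)/(n+3)$ a characterisation follows from the Tomas--Stein theorem \cite{To}. As far as we know, there was none for general $p<2<q$.

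For a function $m$ of one variable let $m(D)$ be the corresponding Fourier multiplier on $\R$, and set
\begin{equation}\label{EQ:m}
[m]_{p,q}=\sup_{\ell\ge1}\big\|w_\ell^{-d\theta_q/2}\,m(D)\,w_\ell^{-d\theta_p/2}\big\|_{L^p(\R)\to L^q(\R)},\qquad w_\ell(t)=\ell+\frac{t^2}{\ell}.
\end{equation}
Here $w_\ell(t)^{1/2}$ is the width of a Gaussian beam with waist $\ell^{1/2}$ at distance $t$ from its focus. Our main result is that, for $m$ supported in $[1/4,4]$,
\begin{equation}\label{EQ:main}
\|m(\sqrt{-\Delta})\|_{L^p(\R^n)\to L^q(\R^n)}\asymp[m]_{p,q},\qquad 1\le p\le2\le q\le\infty,
\end{equation}
and that the same formula holds, after rescaling, on every compact manifold. For $q=p'$ it takes a simple form. If $k$ is the kernel of $m(D)$, then $m(\sqrt{-\Delta})$ maps $L^p(\R^n)$ to $L^{p'}(\R^n)$ if and only if convolution with $(1+t^2)^{-d\theta_p/2}k(t)$ maps $L^p(\R)$ to $L^{p'}(\R)$. In the limiting case $k(t)=e^{it}$, this is the derivation of the Tomas--Stein theorem from fractional integration. Our theorem keeps all the cancellation of an arbitrary kernel $k$. That bounds on a manifold imply Euclidean bounds is the transplantation principle of \cite{KST}; here we also get the converse.

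The proof expands the functions into wave packets, which turns the multiplier into one convolution along each beam. The decomposition into sectors is that of Seeger, Sogge and Stein \cite{SSS}. For $q=p'$ we sum over the beams using the fact that two distant points lie on essentially one beam. For $q\ne p'$ the length of the beams has to be adapted to the function. We do this by a stopping time construction, inspired by the two-ends argument and the induction on scales of Wolff \cite{Wo}. To avoid logarithmic losses we subdivide according to mass rather than length, an idea of Christ and Kiselev \cite{CK}.

We should say what is not proved. The one-dimensional quantities are not evaluated in general, and they contain the $\Lambda(p)$ problem on the circle. Nothing is claimed for $q<2$ or $p>2$. On spaces of higher rank we resolve the spectrum only into bands of fixed length. For finer spectral sets on such spaces see \cite{Ma,HHH,Zh}.

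Section \ref{SEC:line} collects the properties of $[m]_{p,q}$, and Section \ref{SEC:packets} sets up the wave packets. The basic inequality is proved in Section \ref{SEC:general}. It is applied to $\R^n$ and to compact manifolds in Section \ref{SEC:mult}, where we also prove the lower bounds. Section \ref{SEC:Nik} deals with Nikolskii's inequality.

We write $\jp t=(1+|t|^2)^{1/2}$ and $\wh u(\lambda)=\int u(t)e^{-i\lambda t}dt$, and $p'$ is the exponent conjugate to $p$. Points of $\R^n$ are written $x=(x_1,\bar x)$. The constants in $\lesssim$ and $\asymp$ may depend on the space, the exponents and fixed cut-off functions, but never on $m$, $N$, $\ell$ or $S$.

\section{Multipliers on the line}\label{SEC:line}

From now on $1\le p\le2\le q\le\infty$. In this section $m$ is bounded and compactly supported, and $m=\wh k$. For $1\le a\le2$ put
$$
\|u\|_{a,\ell}=\|w_\ell^{d\theta_a/2}u\|_{L^a(\R)} .
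$$
Then $[m]_{p,q}$ is the best constant, uniform in $\ell\ge1$, in
\begin{equation}\label{EQ:dual}
|\jp{m(D)u,v}|\le[m]_{p,q}\|u\|_{p,\ell}\|v\|_{q',\ell}.
\end{equation}
It does not change when $m$ is translated.

We call two functions on $\R$ or $\R^n$ a \emph{separated pair} if there is an interval $I_0$ with integer endpoints such that one function is supported in $\{x_1\in I_0\}$ and the other in $\{1+\dist(x_1,I_0)\ge|I_0|/2\}$. For $x$ and $y$ in the two supports we then have
\begin{equation}\label{EQ:sep}
|I_0|\le2(1+|x_1-y_1|).
\end{equation}
The next lemma is a double application of the argument of \cite{CK}.

\begin{lem}\label{LEM:CK}
Let $p<q$, and let $\T$ be a sesquilinear form on bounded functions with compact support. If $|\T(f,g)|\le\|f\|_p\|g\|_{q'}$ for all separated pairs, then $|\T(f,g)|\lesssim\|f\|_p\|g\|_{q'}$ for all pairs.
\end{lem}

\begin{proof}
Let $f=\sum f_i$ and $g=\sum g_j$ be finite decompositions into pieces with disjoint supports. Suppose that the inequality holds with constant $B$ for $\sum_{i\in I}f_i$ and $\sum_{j\in J}g_j$ whenever $\max I<\min J$. We claim that
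\begin{equation}\label{EQ:CK}
\Big|\sum_{i<j}\T(f_i,g_j)\Big|\lesssim B\|f\|_p\|g\|_{q'}.
\end{equation}
Normalise both norms to $1$. Put $\pi(I)=\sum_{i\in I}(\|f_i\|_p^p+\|g_i\|_{q'}^{q'})$ and $\kappa=1/p+1/q'>1$. In an interval $I$ of indices choose $a$ so that the parts of $I$ strictly to the left and strictly to the right of $a$ each have measure at most $\pi(I)/2$. The pairs $i<j$ in $I$ that do not lie in a single part form two rectangles, each contributing at most $B\pi(I)^\kappa$. By induction, the sum over all $i<j$ in $I$ is at most $2B(1-2^{1-\kappa})^{-1}\pi(I)^\kappa$. This gives \eqref{EQ:CK}.

Now cut $f$ and $g$ along the slabs $i\le x_1<i+1$. The diagonal terms are separated pairs, and they sum by H\"older's inequality. By \eqref{EQ:CK} and symmetry, it remains to treat $f$ and $g$ supported on opposite sides of a hyperplane $x_1=a$ with $a\in\Z$. Cut both functions again, into pieces $f^i$ and $g^i$ on which $2^i\le1+|x_1-a|<2^{i+1}$. For each $h$, the functions $\sum_{i\le h}f^i$ and $\sum_{j\ge h}g^j$ form a separated pair, and the same holds with $f$ and $g$ interchanged. So \eqref{EQ:CK} bounds both the sum over $i\le j$ and the sum over $j<i$.
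\end{proof}

\begin{prop}\label{PROP:line}
\begin{itemize}
\item[(i)] For $1\le p<2$, the quantity $[m]_{p,p'}$ is comparable to the norm from $L^p(\R)$ to $L^{p'}(\R)$ of convolution with $\jp t^{-d\theta_p}k(t)$.
\item[(ii)] For $2<q\le\infty$,
$$
[m]_{2,q}^2=[|m|^2]_{q',q}\asymp\sup_{\ell\ge1}\ \ell^{-d\theta_q}\sup\Big\{\int|m\wh u|^2:\ \|u\|_{q'}\le1,\ \supp u\subset[0,\ell]\Big\}.
$$
\end{itemize}
\end{prop}

\begin{proof}
(i) Put $a=d\theta_p$, $t=\ell\tan\alpha$ and $s=\ell\tan\alpha'$. Then
$$
\frac{(t-s)^2}{w_\ell(t)w_\ell(s)}=\sin^2(\alpha-\alpha'),\qquad
Z:=\frac{\jp{t-s}^2}{w_\ell(t)w_\ell(s)}=\sin^2(\alpha-\alpha')+\frac{\cos^2\alpha\cos^2\alpha'}{\ell^2}.
$$
Multiplying an integral kernel by an absolutely convergent sum or integral of products $e_1(t)e_2(s)$ of bounded functions increases the operator norm by at most a bounded factor.

We can write $\jp t^a=\chi_1(t)+|t|^a\chi_2(t)$, where $\chi_1$ and $\chi_2$ are Fourier transforms of finite measures. Also $|\sin|^a$ has an absolutely convergent Fourier series, and $w_\ell\ge1$. So $Z^{a/2}$ is a multiplier of this kind, uniformly in $\ell$. This bounds $[m]_{p,p'}$ from above.

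For the converse it suffices, by Lemma \ref{LEM:CK}, to treat a separated pair. Centre $I_0$ at the origin and take $\ell=|I_0|$. By \eqref{EQ:sep}, $Z\gtrsim1$ on the product of the supports. There $Z^{-a/2}$ agrees with a periodic function of $(\alpha,\alpha')$ that is bounded in $C^\infty$, and we expand this function in a Fourier series.

(ii) The equality is the $TT^*$ identity, and the lower bound is immediate from \eqref{EQ:dual}. Let $B^2$ be the right-hand side. Split a given $v$ into pieces $v_j$ on which $2^j\ell\le\ell+|t|<2^{j+1}\ell$. Then
$$
\|m\wh{v_j}\|_2\lesssim B(2^j\ell)^{d\theta_q/2}\|v_j\|_{q'}\lesssim B\,2^{-jd\theta_q/2}\|v\|_{q',\ell},
$$
and we sum over $j\ge0$.
\end{proof}

\section{Wave packets}\label{SEC:packets}

Let $c_0=c_0(n)>0$ be small, let $\Omega=\{\eta\in\R^d:|\eta|<4c_0\}$, and put
$$
\varphi_0(x,\eta)=x_1\sqrt{1-|\eta|^2}+\bar x\cdot\eta .
$$
We call a smooth function $\wt\varphi$ on $\R^n\times\overline\Omega$ \emph{admissible} if $\wt\varphi=\varphi_0$ for $|x|\ge1$ and $|\partial_\eta^\alpha\nabla_x(\wt\varphi-\varphi_0)|\le c_0$ for $|\alpha|\le2$. Fix such a function, and for $N\ge1$ set
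$$
\varphi(x,\eta)=N\wt\varphi(x/N,\eta),\qquad\phi_{y,z}(\eta)=\varphi(y,\eta)-\varphi(z,\eta).
$$
By the mean value theorem, $|\partial^\alpha\phi_{y,z}|\lesssim_\alpha|y-z|$. If $c_0$ is small enough, we also have
\begin{multline}\label{EQ:phi}
|\phi_{y,z}-(y_1-z_1)|+|\nabla\phi_{y,z}-(\bar y-\bar z)|\\
+\|\nabla^2\phi_{y,z}+(y_1-z_1)\mathrm{Id}\|\le10^{-3}|y-z|.
\end{multline}
In particular the maps $\bar z\mapsto\nabla\phi_{y,z}(\eta)$ and $y\mapsto(\phi_{y,z}(\eta),\nabla\phi_{y,z}(\eta))$ are uniformly bi-Lipschitz, and
\begin{equation}\label{EQ:phi2}
|y-z|\le2\big(|y_1-z_1|+|\nabla\phi_{y,z}(\eta)|\big),\qquad\|\nabla^2\phi_{y,z}\|\le2|y-z|.
\end{equation}
Moreover, for $b>0$ and $B>d$,
\begin{equation}\label{EQ:angle}
\int_\Omega\big(1+|\nabla\phi_{y,z}(\eta)|/b\big)^{-B}d\eta\lesssim\big(b/|y_1-z_1|\big)^d .
\end{equation}
Indeed, if $|\bar y-\bar z|\le|y_1-z_1|$, then $\nabla\phi_{y,z}/|y_1-z_1|$ is bi-Lipschitz in $\eta$. Otherwise $|\nabla\phi_{y,z}|\ge|y_1-z_1|/2$.

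Let $b(\lambda,\eta)$ be a smooth amplitude supported in $1/8\le\lambda\le8$, $|\eta|\le c_0$. Define
$$
V_y(\lambda,\eta)=b(\lambda,\eta)e^{-i\lambda\varphi(y,\eta)},\qquad\F f=\int f(y)V_y\,dy .
$$
We use two $L^2$ bounds, both uniform in $N$. First, $\F$ is bounded from $L^2(\R^n)$ to $L^2(d\lambda\,d\eta)$. Second, for fixed $z_1$ and $\lambda\asymp1$, the map $U\mapsto\int e^{i\lambda\varphi(z,\eta)}U(\eta)d\eta$ is bounded from $L^2(|\eta|\le3c_0)$ to $L^2(d\bar z)$. Outside the ball of radius $N$, both follow from Plancherel's theorem. Inside it they are, after rescaling, H\"ormander's bound $O(N^{-j/2})$ for oscillatory integral operators on $L^2(\R^j)$ with non-degenerate phase \cite[Ch.~IX, \S1.1]{St}.

For $\ell\ge1$ write $\sigma=\ell^{-1/2}$. A \emph{window of length $\ell$ at $\eta_0$}, where $|\eta_0|\le2c_0$, is a function
$$
h(\lambda,\eta)=\sigma^{-d/2}h_0\big(\lambda,(\eta-\eta_0)/\sigma\big).
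$$
Here $h_0(\lambda,\zeta)$ is supported in $1/9\le\lambda\le9$, $|\zeta|\le c_0/2$, and lies in a bounded subset of $C^\infty$.

\begin{lem}\label{LEM:kernel}
Let $h$ be such a window, and put $L=\ell+|y_1-z_1|$ and $Y=1+\ell^{1/2}L^{-1}|\nabla\phi_{y,z}(\eta_0)|$. Then for every $B$,
$$
\int(L+|t|)^{d/2}\Big|\iint e^{i\lambda(t-\phi_{y,z}(\eta))}h\,d\lambda\,d\eta\Big|\,dt\lesssim_B\ell^{d/4}Y^{-B}.
$$
\end{lem}

\begin{proof}
Write $\phi=\phi_{y,z}$, $r=|y_1-z_1|$, $\Delta=|\nabla\phi(\eta_0)|$ and $\Phi(\zeta)=\phi(\eta_0+\sigma\zeta)-\phi(\eta_0)$. We claim that the integral in $\eta$ has the form $\sigma^{d/2}e^{-i\lambda\tau}a(\lambda)$, where $\tau$ is a value of $\phi$ and all derivatives of $a$ are $O((\ell/L)^{d/2}Y^{-B})$. This suffices, because $|\tau|\lesssim r+\Delta\lesssim LY$, and we may integrate by parts in $\lambda$.

Suppose first that $Y\ge2$. Then $\sigma r\le\Delta$, and \eqref{EQ:phi2} gives
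\begin{equation}\label{EQ:nonstat}
|\nabla\phi(\eta)|\asymp\Delta\qquad\text{for }|\eta-\eta_0|\le c_0\sigma .
\end{equation}
Put $X=\sigma\Delta\asymp YL/\ell$. The function $\Phi/X$ is bounded in $C^\infty$ and its gradient is bounded below. Integration by parts in $\zeta$ proves the claim with $\tau=\phi(\eta_0)$.

If $Y<2$ and $r\le\ell$, then $\Phi$ is bounded in $C^\infty$ and the claim is clear.

If $Y<2$ and $r>\ell$, then $|y-z|\le6r$. So $(\ell/r)\Phi$ is bounded in $C^\infty$, and by \eqref{EQ:phi} its Hessian is close to $\pm\mathrm{Id}$. If it has a critical point in $|\zeta|\le c_0$, stationary phase gives the claim with $\tau$ the critical value of $\phi$. If not, its gradient is bounded below on the support of $h_0$, and we integrate by parts.
\end{proof}

We now attach a wave packet transform to each interval $I$ of length $\ell\ge1$ and midpoint $s$. Let $z$ range over the hyperplane $z_1=s$. Write $\varphi(z,\eta)-\varphi(z,\eta')=(\eta-\eta')\cdot\Xi$, where $\Xi$ is the mean of $\nabla_\eta\varphi(z,\cdot)$ over the segment from $\eta'$ to $\eta$. The map $\bar z\mapsto\Xi$ is a diffeomorphism of $\R^d$. If $J(z,\eta,\eta')$ is its Jacobian, Fourier inversion gives
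\begin{equation}\label{EQ:inv}
\int e^{i\lambda(\varphi(z,\eta)-\varphi(z,\eta'))}J\,d\bar z=(2\pi/\lambda)^d\delta(\eta-\eta').
\end{equation}
All derivatives of $J$ in $(\eta,\eta')$ are uniformly bounded. So for $|\eta|,|\eta'|\le3c_0$ we can expand
$$
J=\sum_{\nu=(\nu_1,\nu_2)\in\Z^{2d}}J_\nu(z)e^{i\nu_1\cdot\eta-i\nu_2\cdot\eta'},\qquad|J_\nu|\le c_\nu ,
$$
where $c_\nu>0$ is a fixed rapidly decreasing sequence.

Fix a real $\chi\in C_c^\infty(|\zeta|<c_0/2)$ with $\int\chi^2=1$, and a real $\beta_0\in C_c^\infty(1/9,9)$ equal to $1$ on $[1/8,8]$. Put $h^{\eta_0}=\beta_0(\lambda)\sigma^{-d/2}\chi((\eta-\eta_0)/\sigma)$. The \emph{beams} of $I$ are the triples $\gamma=(z,\eta_0,\nu)$ with $|\eta_0|\le2c_0$. The measure $d\gamma$ is $d\bar z\,d\eta_0$ times counting measure. Set
$$
h_\gamma=c_\nu^{1/2}e^{i\nu_1\cdot\eta}h^{\eta_0},\qquad\wt h_\gamma=(2\pi)^{-d-1}\lambda^dc_\nu^{-1/2}\overline{J_\nu(z)}e^{i\nu_2\cdot\eta}h^{\eta_0},
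$$
$$
W_IV(t,\gamma)=\iint e^{i\lambda(t+\varphi(z,\eta))}V(\lambda,\eta)h_\gamma(\lambda,\eta)\,d\lambda\,d\eta,
$$
and define $\wt W_I$ in the same way with $\wt h_\gamma$. For every $B$, the functions $\jp\nu^Bh_\gamma$ and $\jp\nu^B\wt h_\gamma$ are windows.

Both transforms are uniformly bounded from $L^2(d\lambda\,d\eta)$ to $L^2(dt\,d\gamma)$, and both turn multiplication by $m(\lambda)$ into $m(D)$ acting in $t$. By \eqref{EQ:inv},
\begin{equation}\label{EQ:repr}
\wt W_I^*W_I\F f=\F f .
\end{equation}

Fix $A=5n$. The proximity of a point to a beam is measured by
$$
\omega(y,\gamma)=\jp\nu^{-A}\Big(1+\frac{\ell^{1/2}|\nabla\phi_{y,z}(\eta_0)|}{\ell+|y_1-s|}\Big)^{-A}.
$$
Lemma \ref{LEM:kernel} gives, for $W_I$ and likewise for $\wt W_I$,
\begin{equation}\label{EQ:L1}
\ell^{-d/4}\int(\ell+|y_1-s|+|t|)^{d/2}|W_IV_y(t,\gamma)|\,dt\lesssim\omega(y,\gamma).
\end{equation}
In particular $\|W_IV_y(\cdot,\gamma)\|_{1,\ell}\lesssim\omega(y,\gamma)$.

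The next lemma says that two distant points determine a beam.

\begin{lem}\label{LEM:two}
If $y_1\in I$ and $x\in\R^n$, then
$$
\int\omega(y,\gamma)\omega(x,\gamma)\,d\gamma\lesssim\Big(\frac{\ell+|x_1-s|}{1+|x_1-y_1|}\Big)^d .
$$
\end{lem}

\begin{proof}
Put $b=\sigma(\ell+|x_1-s|)$, so that $b\ge\ell^{1/2}$. Since $\phi_{x,y}=\phi_{x,z}-\phi_{y,z}$, the integrand is at most a constant times
$$
\omega(y,\gamma)^{1/2}\big(1+|\nabla\phi_{x,y}(\eta_0)|/b\big)^{-A/2}.
$$
Integration in $\bar z$ and summation in $\nu$ give a factor $O(\ell^{d/2})$. By \eqref{EQ:angle}, integration in $\eta_0$ gives $O(\min\{1,b/|x_1-y_1|\}^d)$. Since $b\ge1$, this proves the lemma.
\end{proof}

We also need to pass between the beams of two intervals. Data attached to a second interval $I'$ will carry primes. The operator $W_IW_{I'}^*$ has the integral kernel $\mathcal K(t-t',\gamma,\gamma')$, where
$$
\mathcal K(t,\gamma,\gamma')=\iint e^{i\lambda(t-\phi_{z',z}(\eta))}h_\gamma\overline{h_{\gamma'}}\,d\lambda\,d\eta .
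$$
In the following lemma either transform may be replaced by its version with a tilde.

\begin{lem}\label{LEM:trans}
Let $y_1\in I'$ and $L=\ell+|y_1-s|$, and suppose that $\ell'\le5L$. Then
$$
\iint\Big(1+\frac{|t|}L\Big)^{d/2}|\mathcal K(t,\gamma,\gamma')|\,\omega(y,\gamma')\,dt\,d\gamma'\lesssim\Big(\frac{\ell\ell'}{L^2}\Big)^{d/4}\omega(y,\gamma).
$$
\end{lem}

\begin{proof}
The windows decay rapidly in $\nu$ and $\nu'$, so we may ignore these indices. Let $\ell_+$ and $\ell_-$ be the larger and the smaller of $\ell,\ell'$. Put $\eta_*=\eta_0$ if $\ell'\le\ell$, and $\eta_*=\eta_0'$ otherwise.

The product $h_\gamma\overline{h_{\gamma'}}$ vanishes unless $|\eta_0-\eta_0'|\le c_0\ell_-^{-1/2}$. In that case it is $\ell_-^{d/4}$ times a window of length $\ell_+$ at $\eta_*$. Also $L\asymp\ell_++|s-s'|$. Put
$$
b=L\ell_+^{-1/2},\qquad u=\nabla\phi_{y,z'}(\eta_*),\qquad v=\nabla\phi_{y,z}(\eta_*).
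$$
By Lemma \ref{LEM:kernel}, the integral in $t$ is $O((\ell\ell'/L^2)^{d/4}(1+|v-u|/b)^{-A})$. Since $|\eta_*-\eta_0'|\le\sigma'$, the bounds \eqref{EQ:phi2} give $\omega(y,\gamma')\lesssim(1+\sigma'|u|)^{-A}$.

We use $u$ in place of $\bar z'$ as the variable of integration. As $1/\sigma'\lesssim b$,
$$
\int(1+\sigma'|u|)^{-A}(1+|v-u|/b)^{-A}du\lesssim\ell'^{d/2}(1+|v|/b)^{-A}.
$$
It remains to show that
$$
\ell'^{d/2}\int_{|\eta_0'-\eta_0|\le c_0\ell_-^{-1/2}}(1+|v|/b)^{-A}d\eta_0'\lesssim Y^{-A},\qquad Y=1+\ell^{1/2}L^{-1}|\nabla\phi_{y,z}(\eta_0)|.
$$
If $\ell'\le\ell$, the integrand equals $Y^{-A}$ and the bound follows. Let $\ell'>\ell$. If $Y\ge2$, then by \eqref{EQ:nonstat} the integrand is $O((\ell/\ell')^{A/2}Y^{-A})$, which suffices. If $Y<2$ and $|y_1-s|\ge\ell$, we apply \eqref{EQ:angle}. If $Y<2$ and $|y_1-s|<\ell$, then $\ell'\asymp\ell$ and the bound is trivial.
\end{proof}

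\section{General multiplier inequality}\label{SEC:general}

With the notation of Section \ref{SEC:packets}, let
$$
\T(f,g)=\iint m(\lambda)\,\F f\,\overline{\F g}\,d\lambda\,d\eta .
$$

\begin{thm}\label{THM:general}
Let $1\le p\le2\le q\le\infty$, and let $m$ be bounded with compact support. Then, uniformly in $N\ge1$ and for $b$ in a bounded subset of $C^\infty$,
$$
|\T(f,g)|\lesssim[m]_{p,q}\|f\|_p\|g\|_{q'} .
$$
\end{thm}

\begin{remark}\label{REM:pol}
By polarisation, the factor $|b|^2$ in $\T$ may be replaced by any smooth function supported in the interior of the same region.
\end{remark}

\begin{proof}[Proof of Theorem \ref{THM:general}]
The case $p=q=2$ follows from the $L^2$ bound for $\F$. Let $p<q$. By symmetry we may assume that $\theta_p\ge\theta_q$. By Lemma \ref{LEM:CK} we may assume that $f,g$ is a separated pair, with interval $I_0$. We also take $f$ and $g$ simple, with $\|f\|_p=\|g\|_{q'}=1$.

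\step1{Interpolation.}
Let $\mathcal G$ and $\mathcal H$ be linear maps taking functions on $\R^n$ to functions of $(t,\gamma)$. Here $\gamma$ ranges over a set of beams of one or several intervals, and $\ell=\ell(\gamma)$ is the length of the corresponding interval. For $1\le a_1,a_2\le2$ put
$$
\M(a_1,a_2)=\sup\int\|\mathcal Gu(\cdot,\gamma)\|_{a_1,\ell}\,\|\mathcal Hv(\cdot,\gamma)\|_{a_2,\ell}\,d\gamma,
$$
where the supremum is over $|u|\le|f|^{p/a_1}$ and $|v|\le|g|^{q'/a_2}$.

The function $\log\M$ is convex in $(1/a_1,1/a_2)$, by the proof of the Riesz--Thorin theorem. Namely, we write the two norms as pairings with test functions normalised for each $\gamma$. We then take complex powers of these test functions and of $|f|$, $|g|$ and $w_\ell$, and apply the three lines lemma. Consequently,
\begin{equation}\label{EQ:conv}
\M(p,q')\le\M(2,2)^{1-2\theta_p}\,\M(1,2)^{2\theta_p-2\theta_q}\,\M(1,1)^{2\theta_q}.
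\end{equation}

\step2{The case $q=p'$.}
By symmetry we may suppose that $f$ is the function supported in $\{y_1\in I_0\}$. Take $\mathcal G=W_{I_0}\F$ and $\mathcal H=\wt W_{I_0}\F$. By \eqref{EQ:repr} and \eqref{EQ:dual},
$$
|\T(f,g)|=\Big|\int\jp{m(D)\mathcal Gf(\cdot,\gamma),\mathcal Hg(\cdot,\gamma)}\,d\gamma\Big|\le[m]_{p,q}\,\M(p,q').
$$
The $L^2$ bounds give $\M(2,2)\lesssim1$. From \eqref{EQ:L1}, Lemma \ref{LEM:two} and \eqref{EQ:sep} we get $\M(1,1)\lesssim1$. The middle factor in \eqref{EQ:conv} is absent, so this case is proved.

\medskip
From now on $\theta_p>\theta_q$. Let $K$ be a large integer, to be chosen at the end. All constants below are independent of $K$.

\step3{A tree of intervals.}
For a finite non-empty set $E\subset\Z$, let $\mathcal W(E)$ be the partition of $\R$ into the maximal dyadic intervals $I$ for which either $|I|=1$, or $|I|>1$ and $\dist(I,E)\ge|I|$. These intervals satisfy $|I|-1\le\dist(I,E)\le3|I|$. Hence there are $O(\#E)$ of them of each length, and any two satisfy
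\begin{equation}\label{EQ:whit}
|I'|\le5|I|+\dist(I,I').
\end{equation}
In particular, two intervals that do not touch are at distance at least $\max(|I|,|I'|)/5$ from each other.

Let $d\mu=|f|^pdy$. Write $\mu(I)$ for the measure of the slab $\{y_1\in I\}$, and $f_I$ for the restriction of $f$ to this slab. Intervals with $\mu(I)=0$ are always discarded.

The first generation of our tree consists of the intervals of $\mathcal W(\partial I_0)$. We regard them as siblings with parent $\R$. By \eqref{EQ:sep}, each of them satisfies
\begin{equation}\label{EQ:first}
|I|\le2(1+|x_1-y_1|)\qquad\text{for }y\in\supp f_I,\ x\in\supp g .
\end{equation}
Intervals of length $1$ are leaves. Given a longer interval $I$ of the tree, choose $K-1$ points that divide it into parts of equal $\mu$-measure. Let $E$ consist of their integer parts and the endpoints of $I$. The children of $I$ are the intervals of $\mathcal W(E)$ contained in $I$.

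Children are shorter than their parent, so the tree is finite. A child of $I$ that is not a leaf has measure at most $\mu(I)/K$. Thus, if $I$ belongs to generation $j$ and has parent $\wh I$, then
\begin{equation}\label{EQ:mass}
\mu(\wh I)\le K^{2-j}.
\end{equation}

Let $I^*$ be the union of the siblings of $I$ that do not touch $I$. For a beam $\gamma$ of $I$ put
$$
\mu_I(\gamma)=\int_{y_1\in I}\omega(y,\gamma)\,d\mu(y),\qquad\mu_I^*(\gamma)=\int_{y_1\in I^*}\omega(y,\gamma)\,d\mu(y).
$$
We partition the beams of $I$ into the classes
$$
\Gamma_{I,0}=\{\mu_I^*\le\mu_I\},\qquad\Gamma_{I,k}=\{2^{k-1}\mu_I<\mu_I^*\le2^k\mu_I\},\quad k\ge1,
$$
and denote their indicator functions by $1_{I,k}$. Call the pair $(I,k)$ \emph{final} if $k\ge1$ or $I$ is a leaf.

Lemma \ref{LEM:two} gives $\int\mu_I\mu_I^*\,d\gamma\lesssim\mu(I)\mu(\wh I)$. For a leaf it also gives $\int\mu_I^2\,d\gamma\lesssim\mu(I)^2$. Therefore, for every final pair,
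\begin{equation}\label{EQ:light}
\int_{\Gamma_{I,k}}\mu_I(\gamma)^2\,d\gamma\lesssim2^{-k}\mu(I)\mu(\wh I).
\end{equation}

Let $\Pi_I=\wt W_I^*1_{I,0}W_I$. If $I$ is in generation $j$, with ancestors $I_1\supset\dots\supset I_j=I$, put $Q_I=\Pi_{I_1}\cdots\Pi_{I_{j-1}}$. For $j=1$ this is the identity. By \eqref{EQ:repr},
$$
\F f_I=\Pi_I\F f_I+\sum_{k\ge1}\wt W_I^*1_{I,k}W_I\F f_I .
$$
If $I$ is not a leaf, we split $f_I$ in the first term among the children of $I$ and repeat. The result is
$$
\F f=\sum_{(I,k)\text{ final}}Q_I\wt W_I^*1_{I,k}W_I\F f_I .
$$
The operators $Q_I$ commute with multiplication by $m(\lambda)$. So \eqref{EQ:dual} gives
\begin{equation}\label{EQ:sum}
|\T(f,g)|\le[m]_{p,q}\sum_{j\ge1}\sum_{k\ge0}\M_{j,k}(p,q').
\end{equation}
Here $\M_{j,k}$ is the quantity of Step 1 for the disjoint union of the sets $\Gamma_{I,k}$, taken over all $I$ in generation $j$ with $(I,k)$ final, and for the maps
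$$
\mathcal Gu=W_I\F u_I,\qquad\mathcal Hv=\wt W_IQ_I^*\F v\qquad\text{on }\Gamma_{I,k}.
$$
The tree and the classes are now frozen, so these maps are linear.

\step4{Almost orthogonality.}
We claim that, for each family of siblings,
\begin{equation}\label{EQ:bessel}
\sum_I\|1_{I,k}\wt W_IV\|_2^2\lesssim(1+kK)\|V\|_2^2 .
\end{equation}
It is enough to bound the norm of the operator matrix $(1_{I,k}\wt W_I\wt W_{I'}^*1_{I',k})_{I,I'}$.

Call $I$ and $I'$ close if they touch or coincide, or if $2^{-4k}<\ell/\ell'<2^{4k}$. Each interval is close to $O(1+kK)$ siblings, and each entry of the matrix has norm $O(1)$. So the close pairs contribute $O(1+kK)$.

For the remaining pairs we use Schur's test with the weight $\mu_I(\gamma)$. Lemma \ref{LEM:trans} applies because of \eqref{EQ:whit}, and for these pairs $(\ell\ell'/L^2)^{d/4}\lesssim2^{-k}$. Hence, for $\gamma\in\Gamma_{I,k}$,
$$
\sum_{I'\text{ not close to }I}\int\|\mathcal K(\cdot,\gamma,\gamma')\|_{L^1(\R)}\,\mu_{I'}(\gamma')\,d\gamma'\lesssim2^{-k}\mu_I^*(\gamma)\le\mu_I(\gamma).
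$$
The kernel $\|\mathcal K(\cdot,\gamma,\gamma')\|_{L^1}$ is symmetric, so these pairs contribute $O(1)$. This proves \eqref{EQ:bessel}.

Taking $k=0$ gives $\sum_I\|\Pi_I^*V\|_2^2\le C\|V\|_2^2$ for each family of siblings. We apply this in generations $1,\dots,j-1$, and then \eqref{EQ:bessel} in generation $j$. We obtain
$$
\|\mathcal Hv\|_2^2\le C^j(1+kK)\|v\|_2^2 .
$$
Also $\|\mathcal Gu\|_2\lesssim\|u\|_2$, since the intervals of one generation are disjoint. If $|u|\le|f|^p$, then \eqref{EQ:L1} gives
\begin{equation}\label{EQ:G1}
\|\mathcal Gu(\cdot,\gamma)\|_{1,\ell}\lesssim\mu_I(\gamma).
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{EQ:light} and \eqref{EQ:mass}, it follows that
\begin{equation}\label{EQ:M2}
\begin{split}
\M_{j,k}(2,2)&\le C^j(1+kK)^{1/2},\\
\M_{j,k}(1,2)&\le C^j(1+kK)^{1/2}\big(2^{-k}K^{2-j}\big)^{1/2}.
\end{split}
\end{equation}

\step5{The $L^1$ bound.}
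We claim that $\M_{j,k}(1,1)\le C^j$. By \eqref{EQ:G1} and Minkowski's inequality, it suffices to prove that
\begin{equation}\label{EQ:M1}
\int\omega(y,\gamma)\,\|\wt W_IQ_I^*V_x(\cdot,\gamma)\|_{1,\ell}\,d\gamma\le C^j
\end{equation}
for $I$ in generation $j$, $y\in\supp f_I$ and $x\in\supp g$.

Put $R=1+|x_1-y_1|$. By \eqref{EQ:first}, all the ancestors $I_1,\dots,I_j$ have length at most $2R$. We say that a function $Z(t,\gamma)$ on the beams of $I_i$ is \emph{$B$-controlled} if
$$
|Z(t,\gamma)|\le B\,|I_i|^{-d/4}(R+|t|)^{d/2}\omega(y,\gamma).
$$
The left side of \eqref{EQ:M1} is the supremum of $|\jp{Q_I\wt W_I^*Z,V_x}|$ over compactly supported $Z$ with $|Z|\le w_\ell(t)^{d/4}\omega(y,\gamma)$. Every such $Z$ is $C$-controlled on $I_j$.

Apply Lemma \ref{LEM:trans} to the intervals $I_i\supset I_{i+1}$, for which $L\asymp|I_i|\lesssim R$. It shows that $1_{I_i,0}W_{I_i}\wt W^*_{I_{i+1}}$ takes $B$-controlled functions on $I_{i+1}$ to $CB$-controlled functions on $I_i$. Hence $Q_I\wt W_I^*Z=\wt W_{I_1}^*Z_1$, where $Z_1$ is $C^j$-controlled on $I_1$.

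If $s_1$ is the midpoint of $I_1$, then $|I_1|+|x_1-s_1|\asymp R$. So \eqref{EQ:L1} and Lemma \ref{LEM:two} give
$$
|\jp{Z_1,\wt W_{I_1}V_x}|\lesssim C^j\int\omega(y,\gamma)\omega(x,\gamma)\,d\gamma\lesssim C^j .
$$
This proves \eqref{EQ:M1}.

\step6{Summation.}
By \eqref{EQ:conv}, \eqref{EQ:M2} and Step 5,
$$
\M_{j,k}(p,q')\le C^j(1+kK)^{1/2}\big(2^{-k}K^{2-j}\big)^{\theta_p-\theta_q},
$$
with $C$ independent of $K$. Choose $K$ so that $K^{\theta_p-\theta_q}\ge2C$. Then the series in \eqref{EQ:sum} is bounded by a constant, and the theorem follows.
\end{proof}

\section{Radial and spectral multipliers}\label{SEC:mult}

\begin{thm}\label{THM:Rn}
Let $n\ge2$ and $1\le p\le2\le q\le\infty$. Then \eqref{EQ:main} holds for every bounded measurable $m$ supported in $[1/4,4]$.
\end{thm}

Now let $M$ be a compact Riemannian manifold of dimension $n\ge2$ without boundary, for instance a compact homogeneous space. Let $P=(c-\Delta)^{1/2}$ with a fixed $c>0$.

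\begin{thm}\label{THM:M}
There is $\delta=\delta(M)>0$ with the following property. Let $1\le p\le2\le q\le\infty$ and $\beta\in C_c^\infty(1/4,4)$. Suppose that $|m|\le1$ on $\R$ and $\supp\wh m\subset[-\delta,\delta]$, and put $m_N(\lambda)=\beta(\lambda)m(N\lambda)$. Then for $N\ge1$,
$$
N^{-1}+\|\beta(P/N)m(P)\|_{L^p(M)\to L^q(M)}\asymp N^{-1}+N^{n(\frac1p-\frac1q)}[m_N]_{p,q}.
$$
\end{thm}

\begin{remark}
Some restriction on $m$ is unavoidable here, because $m(P)$ depends only on the values of $m$ on the spectrum of $P$. On the sphere these values are at distance about $1$ from each other.
\end{remark}

\begin{proof}[Proof of Theorems \ref{THM:Rn} and \ref{THM:M}]
On $\R^n$, use a partition of unity in the direction of $\xi$, rotations, and the coordinates $\xi=\lambda(\sqrt{1-|\eta|^2},\eta)$. This writes $\jp{m(\sqrt{-\Delta})f,g}$ as a finite sum of forms $\T$ with phase $\varphi_0$. So Theorem \ref{THM:general} gives the upper bound in \eqref{EQ:main}. We now work on $M$ with $N$ large, and return to $\R^n$ at the end.

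\step1{The upper bound.}
Given a unit covector, choose normal coordinates in which it is $dx_1$ at the origin. Near the origin, solve the eikonal equation
$$
|\nabla_x\wt\varphi|_M=1,\qquad\wt\varphi(0,\bar x,\eta)=\bar x\cdot\eta,\qquad\partial_{x_1}\wt\varphi>0 .
$$
Then $\wt\varphi-\varphi_0$ and its $\eta$-derivatives are $O(|x_1||x|)$. Cutting off this difference outside a small ball makes $\wt\varphi$ admissible.

Fix a real $\beta_1\in C_c^\infty(1/6,6)$ equal to $1$ on $[1/5,5]$. We use two standard facts; see \cite[Ch.~4]{So} and \cite[Ch.~10, 14]{Zw}. In both, the amplitudes are supported near the origin and are bounded in $C^\infty$ in all variables, uniformly in $N$.

The first is Lax's construction. There is $\delta_1\in(0,1)$ such that, for $|\tau|\le\delta_1$,
\begin{equation}\label{EQ:Lax}
e^{-i\tau P}\big(a_0e^{iN\lambda\wt\varphi}\big)=a(\tau)\,e^{iN\lambda(\wt\varphi-\tau)}+O(N^{-\infty}),\qquad a(0)=a_0 .
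\end{equation}
The second is that $\beta_1(P/N)$ is a semiclassical pseudo-differential operator with compactly supported symbol. We partition the symbol and substitute $\xi=\lambda\int_0^1\nabla_x\wt\varphi(y+s(x-y),\eta)\,ds$. Together with \eqref{EQ:Lax}, this shows that the kernel of $e^{-i\tau P}\beta_1(P/N)$ is, up to $O(N^{-\infty})$, a finite sum of terms
$$
N^n\iint e^{iN\lambda(\wt\varphi(x,\eta)-\wt\varphi(y,\eta)-\tau)}a(\tau,x,y,\lambda,\eta)\,d\lambda\,d\eta ,
$$
with $a$ supported in $1/7\le\lambda\le7$, $|\eta|\le c_0/2$.

Take $\delta=\delta_1/200$. Let $\zeta$ be a real even cut-off, equal to $1$ on $[-\delta_1/2,\delta_1/2]$ and supported in $[-\delta_1,\delta_1]$. The kernel $k_N$ of $m_N(D)$ satisfies
\begin{equation}\label{EQ:tail}
k_N(t)=O(|t|^{-\infty})\qquad\text{for }|t|\ge2\delta N .
\end{equation}
Therefore
$$
m_N(P/N)=\int k_N(t)\zeta(t/N)e^{-itP/N}\beta_1(P/N)\,dt+O(N^{-\infty}).
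$$
Expand $\zeta(\tau)a$ by the Fourier transform in $(\tau,x,y)$, with rapidly decreasing coefficients. The exponentials in $x$ and $y$ are absorbed in $f$ and $g$. The exponential in $\tau$ translates $m_N$, which leaves $[m_N]_{p,q}$ unchanged. After the dilation $x\mapsto x/N$, each term is $N^{-n}$ times a form covered by Theorem \ref{THM:general} and Remark \ref{REM:pol}. The dilation multiplies $\|f\|_p\|g\|_{q'}$ by $N^{n/p+n/q'}$, and the upper bound follows.

\step2{A single beam.}
Let $1\le\ell\le N$. In one of the above coordinate systems put
$$
\psi(x)=N^{n/2}a_0(x)\iint e^{iN\lambda\wt\varphi(x,\eta)}\beta_1(\lambda)\sigma^{-d/2}\chi(\eta/\sigma)\,d\lambda\,d\eta,
$$
where $a_0$ is a cut-off equal to $1$ near the origin. Let $\psi_t=e^{-itP/N}\psi$ and $\kappa(t)=\jp{\psi_t,\psi}$. We claim that for $|t|\le\delta_1N$,
\begin{equation}\label{EQ:beam}
\|\psi_t\|_1\lesssim N^{-n/2}w_\ell(t)^{d/4},\qquad|\kappa(t)|\lesssim_B\jp t^{-B}.
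\end{equation}
By \eqref{EQ:Lax}, up to negligible errors, $N^{-n/2}\psi_t(x/N)$ equals $\iint e^{i\lambda(\varphi(x,\eta)-t)}h\,d\lambda\,d\eta$, where $h$ is a window of length $\ell$.

Consider such an integral for a window at any $\eta_0$, and suppose that $|t|\le\ell$. Put
$$
Y=1+|\varphi(x,\eta_0)-t|+\sigma|\nabla_\eta\varphi(x,\eta_0)|.
$$
Since $\varphi(x,\cdot)=\phi_{x,0}$, the inequality \eqref{EQ:phi} gives $\sigma^2|x|\le6Y$. So, in the variables $(\lambda,(\eta-\eta_0)/\sigma)$, all derivatives of the phase are $O(Y)$, and its gradient is $\gtrsim Y$ when $Y\ge2$. The integral is therefore $O(\ell^{-d/4}Y^{-B})$, and its $L^1$ norm in $x$ is $O(\ell^{d/4})$.

For general $t$, put $\ell'=\ell+|t|$. Split $h$ into $O((\ell'/\ell)^{d/2})$ pieces, each equal to $(\ell/\ell')^{d/4}$ times a window of length $\ell'$. The $L^1$ norm is then $O(\ell'^{d/2}\ell^{-d/4})$, which is the first bound in \eqref{EQ:beam}.

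For the second bound, take $Y$ with $t=0$ and $\eta_0=0$. On the window we have $|\varphi(x,\eta)|\lesssim Y$. Integration by parts in $\lambda$ gives $N^{-n/2}|\psi_t(x/N)|\lesssim\ell^{-d/4}Y^B\jp t^{-B}$. We multiply by the rapidly decreasing bound for $\psi$ and integrate.

It follows that the real function
$$
\varrho(\lambda)=\frac1{2\pi}\int\kappa(t)\zeta(t/N)e^{i\lambda t}dt
$$
is bounded in $C^\infty$. We also claim that
\begin{equation}\label{EQ:rho}
\varrho\gtrsim1\quad\text{on }[1/5,5].
\end{equation}
On a set $\{Y\le C\}$ we have $|x_1|\lesssim1$ and $|\bar x|\lesssim\ell^{1/2}\le N^{1/2}$. There $\varphi-\varphi_0=O(N^{-1/2})$, and for fixed $t$ the amplitude and the volume density tend to their Euclidean values as $N\to\infty$. By the bounds just proved, the complement of this set contributes arbitrarily little to $\kappa(t)$ when $C$ is large.

So $\kappa(t)-\kappa_0(t)\to0$ uniformly in $\ell\le N$, where $\kappa_0$ is the same function computed on $\R^n$ with the phase $\varphi_0$. By Plancherel's theorem, $\kappa_0=\wh{\varrho_0}$ with
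$$
\varrho_0(\lambda)=(2\pi)^n\lambda^{-d}\beta_1(\lambda)^2\int\sigma^{-d}\chi(\eta/\sigma)^2\sqrt{1-|\eta|^2}\,d\eta .
$$
Dominated convergence gives $\varrho-\varrho_0\to0$ uniformly, and \eqref{EQ:rho} follows.

\step3{The lower bound.}
For $u$ supported in $|t|\le20\delta N$ put
$$
f_u=\int u(t)\psi_t\,dt=\wh u(P/N)\psi .
$$
By \eqref{EQ:beam}, $\|f_u\|_2\lesssim\|u\|_2$ and $\|f_u\|_1\lesssim N^{-n/2}\|u\|_{1,\ell}$. Interpolation with change of weight gives
\begin{equation}\label{EQ:test}
\|f_u\|_a\lesssim N^{-n\theta_a}\|u\|_{a,\ell},\qquad1\le a\le2 .
\end{equation}
For two such functions $u$ and $v$, \eqref{EQ:tail} yields
$$
\jp{m_N(P/N)f_u,f_v}=\int m_N\,\wh u\,\overline{\wh v}\,\varrho\,d\lambda+O(N^{-\infty})\|u\|_1\|v\|_1 .
$$
To remove $\varrho$, take $\beta_2\in C_c^\infty(1/5,5)$ equal to $1$ on $[1/4,4]$. If $u$ is supported in $|t|\le10\delta N$, replace it by $(\beta_2/\varrho)(D)u$, truncated to $|t|\le20\delta N$. The truncation error is negligible. By \eqref{EQ:rho} and the inequality $w_\ell(t+s)\lesssim\jp s^2w_\ell(t)$, the norm $\|u\|_{p,\ell}$ grows by at most a constant factor. Hence
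\begin{equation}\label{EQ:loc}
|\jp{m_N(D)u,v}|\lesssim\Big(N^{-n(\frac1p-\frac1q)}\|m_N(P/N)\|_{p\to q}+O(N^{-\infty})\Big)\|u\|_{p,\ell}\|v\|_{q',\ell}
\end{equation}
whenever $\ell\le N$ and $u,v$ are supported in $|t|\le10\delta N$.

For arbitrary $\ell$, $u$ and $v$, cut the line into intervals of length $2\delta N$. By \eqref{EQ:tail}, only equal or adjacent intervals interact, up to a negligible error. If such a pair of intervals is not covered by \eqref{EQ:loc}, then $w_\ell\gtrsim N$ on both of them. We then translate the pair to the origin and use \eqref{EQ:loc} with $\ell=N$. Summing over the pairs by H\"older's inequality completes the proof of Theorem \ref{THM:M}.

On $\R^n$, repeat Steps 2 and 3 with $P=\sqrt{-\Delta}$, $N=1$, $\wt\varphi=\varphi_0$ and $a_0=\zeta=1$. Then \eqref{EQ:Lax} is exact for all times, $\varrho=\varrho_0$, and no restriction on $\ell$ or on the supports is needed. This gives the lower bound in \eqref{EQ:main}.
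\end{proof}

The restriction on the support of $m$ is easily removed.

\begin{cor}\label{COR:LP}
Let $1<p\le2\le q<\infty$, and let $\beta\in C_c^\infty(1/2,2)$ satisfy $\sum_{j\in\Z}\beta(2^{-j}\lambda)=1$ for $\lambda>0$. For every locally bounded measurable $m$ on $(0,\infty)$,
$$
\|m(\sqrt{-\Delta})\|_{L^p(\R^n)\to L^q(\R^n)}\asymp\sup_{j\in\Z}\ 2^{jn(\frac1p-\frac1q)}\,[\beta\,m(2^j\cdot)]_{p,q}.
$$
\end{cor}

\begin{proof}
Let $\Delta_j$ be the Littlewood--Paley projections. They are uniformly bounded on $L^q$, and
$$
\|g\|_q\lesssim\Big(\sum\|\Delta_jg\|_q^2\Big)^{1/2},\qquad\Big(\sum\|\Delta_jf\|_p^2\Big)^{1/2}\lesssim\|f\|_p .
$$
So the norm of the operator is comparable to the supremum of the norms of its dyadic pieces. Rescale each piece and apply Theorem \ref{THM:Rn}.
\end{proof}

\section{Nikolskii inequalities with prescribed spectrum}\label{SEC:Nik}

Let $2<q\le\infty$, and let $S\subset\N\cap[N,2N]$ be non-empty. We consider two settings.
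\begin{itemize}
\item[(a)] $M$ is a compact symmetric space of rank one and dimension $n\ge2$, that is, a sphere or a projective space. The space $\mathcal E_S$ is the sum of the eigenspaces of degrees $j\in S$.
\item[(b)] $M$ is any compact Riemannian manifold of dimension $n\ge2$ without boundary. The space $\mathcal E_S$ is spanned by the eigenfunctions of $P$ with eigenvalues in $\bigcup_{j\in S}[j-C_0,j+C_0]$. Here $C_0$ is a sufficiently large constant depending only on $M$ and $P$.
\end{itemize}

\begin{thm}\label{THM:Nik}
In both settings, for all sufficiently large $N$ and every $S$,
$$
\sup_{0\ne T\in\mathcal E_S}\frac{\|T\|_{L^q(M)}}{\|T\|_{L^2(M)}}\asymp\mathcal A_q(S),
$$
where $\mathcal A_q(S)$ is defined by \eqref{EQ:A}.
\end{thm}

\begin{proof}
In setting (a), scale the metric so that the geodesics are simple closed curves of length $2\pi$. The eigenvalues of $-\Delta$ are then $j(j+2\alpha)$ for some $\alpha=\alpha(M)>0$; see \cite{Be}. We take $c=\alpha^2$, so that $P$ has the eigenvalues $j+\alpha$.

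Write $\theta=\theta_q$, and let $\Pi_S$ be the orthogonal projection onto $\mathcal E_S$. The supremum in the theorem equals $\|\Pi_S\|_{q'\to2}$. By duality and modulation, for every $\tau\in\R$,
\begin{equation}\label{EQ:Lam}
\Lambda_q(S,\rho)^2=\sup\Big\{\sum_{j\in S}|\wh U(j+\tau)|^2:\ \|U\|_{q'}\le1,\ \supp U\subset[0,\rho]\Big\}.
\end{equation}

\step1{The upper bound.}
It suffices to treat (b), with an arbitrary fixed $C_0$. Choose a Schwartz function $\chi_1\ge0$, positive on $[-C_0,C_0]$, with $\supp\wh{\chi_1}\subset[-\delta,\delta]$ and $\sum_{j\in\Z}\chi_1(\cdot-j)\le1$. Put $m=\sum_{j\in S}\chi_1(\cdot-j)$, and take $0\le\beta\le1$ equal to $1$ on $[1/2,3]$. Then $\Pi_S\le Cm_N(P/N)$ as operators on $L^2$. By Theorem \ref{THM:M},
$$
\|\Pi_S\|_{q'\to2}^2\lesssim1+N^{2n\theta}[m_N]_{q',q}.
$$

Let $u$ be supported in $[0,\ell]$. Put $\rho=\ell/N$ and $u(t)=U(t/N)$. For $\rho\le1$, \eqref{EQ:Lam} gives
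$$
\int m_N|\wh u|^2\le N\int\chi_1(\tau)\sum_{j\in S}|\wh U(j+\tau)|^2d\tau\lesssim N^{-2\theta}\Lambda_q(S,\rho)^2\|u\|_{q'}^2 .
$$
For $\rho>1$ the same bound holds with $\Lambda_q(S,1)$. Indeed, the restrictions of $U$ to non-adjacent unit intervals have Fourier transforms that are orthogonal with respect to the weight $m$, and $q'\le2$.

Proposition \ref{PROP:line}(ii) now yields $N^{2n\theta}[m_N]_{q',q}\lesssim\mathcal A_q(S)^2$. Since $\mathcal A_q(S)\ge1$, the upper bound follows.

\step2{Spectral mass of a beam.}
Let $\psi$ be the function from Step 2 of the proof of Theorem \ref{THM:M}. Let $B_j=\{j+\alpha\}$ in setting (a), and $B_j=[j-C_0,j+C_0]$ in setting (b). We claim that
\begin{equation}\label{EQ:specmass}
\|1_{B_j}(P)\psi\|_2^2\gtrsim N^{-1},\qquad N\le j\le2N .
\end{equation}

In setting (a), the left side equals
$$
\frac1{2\pi N}\int_{-\pi N}^{\pi N}\kappa(t)e^{it(j+\alpha)/N}dt .
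$$
There are no geodesic loops of length at most $\pi$. So the kernel of $e^{-i\tau P}$ is smooth near the diagonal for $\delta_1/2\le|\tau|\le\pi$. Since $\psi$ concentrates at one point and oscillates at frequency about $N$, we get $\kappa(N\tau)=O(N^{-\infty})$ for these $\tau$. The expression above is therefore $N^{-1}\varrho((j+\alpha)/N)+O(N^{-\infty})$, and \eqref{EQ:rho} applies.

In setting (b), fix a Schwartz function $\chi_2\ge0$ with $\chi_2(0)>0$ and $\supp\wh{\chi_2}\subset[-\delta,\delta]$. For every real $s$,
$$
\jp{\chi_2(P-s)\psi,\psi}=\int\chi_2(N\lambda-s)\varrho(\lambda)\,d\lambda .
$$
This is $O(1/N)$ for all $s$, so every unit interval has spectral mass $O(1/N)$. It is $\gtrsim1/N$ for $s=j$, by \eqref{EQ:rho}. The eigenvalues outside $B_j$ contribute $O(1/(C_0N))$ to it. This proves \eqref{EQ:specmass} when $C_0$ is large.

\step3{The lower bound.}
Put $\rho_0=\min(\delta,1/(8C_0))$ in setting (b), and $\rho_0=\delta$ in setting (a). Since $\Lambda_q(S,1)\lesssim\Lambda_q(S,\rho_0)$, we need only consider $1/N\le\rho\le\rho_0$. Write $\Lambda=\Lambda_q(S,\rho)$.

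Use \eqref{EQ:Lam} to choose $U$ with $\|U\|_{q'}=1$ and $\|\wh U(\cdot+\tau)\|_{\ell^2(S)}\ge\Lambda/2$. Here $\tau=\alpha$ in setting (a) and $\tau=0$ in setting (b). In setting (b), apply \eqref{EQ:Lam} also to $tU(t)$. This gives
$$
\Big\|\sup_{B_j}|\wh U-\wh U(j)|\Big\|_{\ell^2(S)}\le\int_{-C_0}^{C_0}\|\wh U'(\cdot+s)\|_{\ell^2(S)}\,ds\le2C_0\rho\Lambda\le\Lambda/4 .
$$
So in both settings $\sum_{j\in S}\inf_{B_j}|\wh U|^2\gtrsim\Lambda^2$.

Let $u(t)=U(t/N)$ and $\ell=N\rho$, so that $f_u=N\wh U(P)\psi$. The sets $B_j$ have bounded overlap. Hence \eqref{EQ:specmass} and \eqref{EQ:test} give
$$
\|\Pi_Sf_u\|_2\gtrsim N^{1/2}\Lambda,\qquad\|f_u\|_{q'}\lesssim N^{-n\theta}(N\rho)^{d\theta/2}N^{1/q'} .
$$
The quotient of these two norms is $\gtrsim(N/\rho)^{d\theta/2}\Lambda$, as required.
\end{proof}

For a single degree, Theorem \ref{THM:Nik} recovers Sogge's theorem. It also shows that, below the exponent $2(n+1)/(n-1)$, very large sets of degrees can obey the same bound as one degree.

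\begin{cor}\label{COR:Lambda}
Let $2<q<2(n+1)/(n-1)$, and define $r\in(2,\infty)$ by $2\theta_r=(n+1)\theta_q$. In both settings the following holds for large $N$.
\begin{itemize}
\item[(i)] Suppose that $\|\sum_{j\in S}c_je^{ijt}\|_{L^r(0,2\pi)}\le B\|c\|_{\ell^2}$ for all $c$. Then $\|T\|_q\lesssim BN^{d\theta_q/2}\|T\|_2$ for all $T\in\mathcal E_S$.
\item[(ii)] Let $1\le L\le N/2$. The smallest $L^2$--$L^q$ Nikolskii constant of $\mathcal E_S$, over all $S\subset\N\cap[N,2N]$ with $L$ elements, is comparable to
$$
N^{d\theta_q/2}+L^{1/2}N^{n\theta_q-1/2}.
$$
\end{itemize}
\end{cor}

\begin{proof}
(i) By H\"older's inequality, $\Lambda_q(S,\rho)\le B\rho^{\theta_r-\theta_q}=B\rho^{d\theta_q/2}$.

(ii) For the lower bound in \eqref{EQ:A}, take $\rho=1$ with a single frequency, and $\rho=1/N$ with equal coefficients.

For the upper bound we use Bourgain's theorem \cite{Bo}. It states that every set of $h$ integers contains a subset with at least $h^{2/r}$ elements that satisfies the hypothesis of (i) with $B=B(r)$. Applying it repeatedly, we find a set $S$ with $L$ elements that is a union of $O(1+LN^{-2/r})$ such subsets. The quantity $\mathcal A_q(S)^2$ is subadditive in $S$, by the Cauchy--Schwarz inequality. Since $2/r=1-(n+1)\theta_q$, part (i) gives the result.
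\end{proof}

\end{document}
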